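\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal Robin conditions on rough domains]{Optimal Robin boundary conditions for the $p$-Laplacian on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

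\begin{abstract}
We maximize the first Robin eigenvalue of the $p$-Laplacian among boundary coefficients of given mass. On every bounded domain there is exactly one optimal measure, and it has the same null sets as $p$-harmonic measure. On Lipschitz domains it is a function. For $1<p<2$ we prove that it is absolutely continuous with respect to $\HH^{n-1}$ on every finitely connected planar domain and on every sufficiently flat Reifenberg domain in $\R^n$. This gives theorems of F.~and M.~Riesz type for $p$-harmonic measure, which fail for $p>2$.
\end{abstract}

\maketitle

{\bf Keywords:} Robin eigenvalue, $p$-Laplacian, $p$-harmonic measure, Reifenberg flat domains

{\bf MSC 2020:} 35P30, 35J92, 31C45

\section{\bf Introduction}

The first eigenvalue of a Robin problem depends on the domain and on the coefficient in the boundary condition. Its optimization with respect to the coefficient was studied for the Laplacian by Kova\v r\'ik \cite{Ko}, and the asymptotics of the optimal value by Exner and Kova\v r\'ik \cite{EK}. For $1<p<\infty$ and a bounded domain $\Omega\subset\R^n$, the problem is to maximize
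\begin{equation}\label{intro1}
\inf_u\ \frac{\int_\Omega|\nabla u|^p\,dx+\int_{\de\Omega}\sigma|u|^p\,d\HH^{n-1}}{\int_\Omega|u|^p\,dx}
\end{equation}
among the functions $\sigma\ge0$ whose integral over $\de\Omega$ is a given number $m>0$. Della Pietra, Gavitone and Kova\v r\'ik \cite[Theorem 3.1]{DGK} proved that there is a unique maximizer when $\de\Omega$ is of class $C^{1,\eps}$. Their maximizer is built from the normal derivative of an auxiliary function, and their proof uses boundary regularity and the Hopf lemma.

\smallskip

Here we ask how much regularity is really needed. If measures are admitted as coefficients, none is: on every bounded domain there is exactly one maximizer $\mu_m$, see Theorem \ref{thm-main}. Moreover, $\mu_m$ has the same null sets as the $p$-harmonic measure $\omega_p$, that is, the Riesz measure of a positive function which is $p$-harmonic near $\de\Omega$ and vanishes on $\de\Omega$. Consequently, if $\de\Omega$ has finite area and the complement of $\Omega$ satisfies a mild density condition, a maximizing \emph{function} exists if and only if $\omega_p\ll\HH^{n-1}$, see Corollary \ref{cor-crit}.

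We then show that a unique maximizing function exists in each of the following cases.
\begin{itemize}
\item[(a)] $\Omega$ is Lipschitz and $1<p<\infty$. The maximizer belongs to $L^{p/(p-1)}(\de\Omega)$, see Theorem \ref{thm-lip}.
\item[(b)] $\Omega\subset\R^2$ is finitely connected, $\de\Omega$ has $\sigma$-finite length and $1<p<2$. The maximizer belongs to $L^{1/(p-1)}(\de\Omega)$, see Theorem \ref{thm-plane}.
\item[(c)] $\Omega\subset\R^n$ is Reifenberg flat with a small constant $\delta(n,p)$, $\de\Omega$ has $\sigma$-finite area and $1<p<2$, see Theorem \ref{thm-flat}.
\end{itemize}
The threshold $p=2$ is sharp. Known examples \cite{AMT,Ak}, combined with our criterion, show that (b) and (c) fail for all $p>2$, and that (c) fails for $p=2$ if $n\ge3$, see Proposition \ref{prop-non}.

Cases (b) and (c) rest on results about $\omega_p$ which, to our knowledge, are new. For simply connected planar domains and $1<p<2$, Lewis \cite{Le}, following \cite{BL,LNP}, proved that $\omega_p$ is absolutely continuous with respect to the Hausdorff measure with Makarov's gauge $r\exp\big(C\sqrt{\log\frac1r\,\log\log\log\frac1r}\,\big)$. We remove the exponential factor and prove that
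\[
\omega_p(E)\le C\,\HH^1(E)^{2-p}.
\]
In $\R^n$, Lewis and Nystr\"om \cite{LN} proved that $\omega_p\ll\HH^{n-1}$ on nontangentially accessible (NTA) domains with Ahlfors regular boundary. For $1<p<2$ we obtain this conclusion on sufficiently flat domains with no assumption on the size of the boundary.

\smallskip

Section \ref{sec-prelim} contains the basic properties of boundary fluxes. The maximization over measures is solved in Section \ref{sec-meas}. Cases (a)--(c) are treated in Section \ref{sec-ex}, and nonexistence in Section \ref{sec-non}. The minimization of \eqref{intro1}, also studied in \cite{DGK}, is not considered here.

\section{\bf Notation and preliminaries}\label{sec-prelim}

Unless otherwise stated, $\Omega\subset\R^n$ is a bounded connected open set, $n\ge2$ and $1<p<\infty$. We write $p'=p/(p-1)$, $\A(z)=|z|^{p-2}z$ and $d(x)=\dist(x,\R^n\setminus\Omega)$. For a bounded open set $D$ we put $\X(D)=W^{1,p}(D)\cap C(\overline D)$. Functions in $W_0^{1,p}(D)$ are extended by zero.

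Let $\mathcal M(m)$ be the set of nonnegative Borel measures on $\de\Omega$ of mass $m$. Let $\Sigma_m$ be the subset of those of the form $\sigma\HH^{n-1}$, which we identify with their densities. For $\mu\in\mathcal M(m)$ we set
\[
\ell_1(\mu,\Omega)=\inf_{0\ne u\in\X(\Omega)}\Q[\mu,u],\qquad
\Q[\mu,u]=\frac{\int_\Omega|\nabla u|^p\,dx+\int_{\de\Omega}|u|^p\,d\mu}{\int_\Omega|u|^p\,dx}.
\]
If $\Omega$ is Lipschitz and $\mu\in\Sigma_m$, truncation and smooth approximation show that this equals the infimum over $W^{1,p}(\Omega)$ used in \cite{DGK}. We study the quantities
\[
\Lambda(m,\Omega)=\sup_{\sigma\in\Sigma_m}\ell_1(\sigma,\Omega)\ \le\ \Lambda^*(m,\Omega)=\sup_{\mu\in\mathcal M(m)}\ell_1(\mu,\Omega).
\]

\subsection{Boundary fluxes}
Let $D$ be a bounded open set and let $0\le f\in L^{p'}(D)$, extended by zero. We denote by $u=u_{f,D}\ge0$ the solution in $W^{1,p}_0(D)$ of $-\Delta_pu=f$. The functional
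\[
T(\varphi)=\int_D\big(f\varphi-\A(\nabla u)\cdot\nabla\varphi\big)\,dx
\]
is continuous on $W^{1,p}(D)$ and vanishes on $W^{1,p}_0(D)$.

\begin{lemma}\label{lem-flux}
There is a unique nonnegative measure $\mu_{f,D}$ on $\de D$ such that $T(\varphi)=\int\varphi\,d\mu_{f,D}$ for all $\varphi\in\X(D)$. Its mass is $\int_Df\,dx$.
\end{lemma}

\begin{proof}
The test function $\varphi\min\{u/t,1\}$, $t>0$, gives
\[
\frac1t\int_{\{0<u<t\}}\varphi|\nabla u|^p\,dx=\int_D\min\{u/t,1\}\big(f\varphi-\A(\nabla u)\cdot\nabla\varphi\big)\,dx .
\]
By the strong minimum principle, in each component of $D$ either $u>0$ or $u=f=0$. So the right-hand side tends to $T(\varphi)$ as $t\to0$, and $T$ is a positive functional on $\X(D)$. This space contains the constants and is dense in $C(\overline D)$, hence $T$ is represented by a unique measure on $\overline D$. The measure does not charge $D$, because $T=0$ on $C_c^\infty(D)$. Its mass is $T(1)$.
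\end{proof}

If $\de D$ is of class $C^1$ and $u\in C^1(\overline D)$, then $\mu_{f,D}=|\nabla u|^{p-1}\HH^{n-1}$ on $\de D$. In general, the next lemma replaces the comparison of normal derivatives.

\begin{lemma}\label{lem-comp}
Let $D_1\subset D_2$, $u_i=u_{f_i,D_i}$ and $\mu_i=\mu_{f_i,D_i}$. If $f_1\le f_2$ and $u_1\le u_2$ a.e.\ in an open set $U\subset\R^n$, then $\mu_1\le\mu_2$ on $U\cap\de D_2$. In particular, if $f_1\le f_2$ in $\R^n$, then $\mu_1\le\mu_2$ on $\de D_2$.
\end{lemma}

\begin{proof}
Let $T_1,T_2$ be the corresponding functionals and let $0\le\varphi\in C_c^\infty(U)$. Put $h_t=\min\{(u_2-u_1)^+/t,1\}$ and $\varphi_t=\varphi(1-h_t)$. Since $\varphi h_t\in W_0^{1,p}(D_2)$, we have $T_2(\varphi_t)=\int\varphi\,d\mu_2$. Choose $\psi_k\in C_c^\infty(D_2)$ converging to $\varphi h_t$. The functions $(\varphi-\psi_k)^+$ are continuous, equal $\varphi$ on $\de D_2$, and converge to $\varphi_t$ in $W^{1,p}(\R^n)$. Hence $T_1(\varphi_t)\ge\int_{\de D_2}\varphi\,d\mu_1$. Using $f_1\le f_2$ and the monotonicity of $\A$, we get
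\[
\int\varphi\,d\mu_2-\int_{\de D_2}\varphi\,d\mu_1\ge T_2(\varphi_t)-T_1(\varphi_t)\ge-\int(1-h_t)\big(\A(\nabla u_2)-\A(\nabla u_1)\big)\cdot\nabla\varphi\,dx .
\]
The last integral tends to zero as $t\to0$, because $\nabla u_1=\nabla u_2$ a.e.\ on $\{u_1=u_2\}$. This proves the first assertion. The second follows from it and the weak comparison principle.
\end{proof}

\begin{lemma}\label{lem-stab}
Let $D_j\subset D$ be open sets such that each compact subset of $D$ lies in $D_j$ for large $j$. If $0\le f_j\in L^{p'}(D_j)$ and $f_j\to f$ in $L^{p'}(D)$, then $\mu_{f_j,D_j}\to\mu_{f,D}$ weakly.
\end{lemma}

\begin{proof}
The function $u_j=u_{f_j,D_j}$ minimizes $\int(\frac1p|\nabla v|^p-f_jv)\,dx$ on $W_0^{1,p}(D_j)$. The sequence $u_j$ is bounded in $W^{1,p}_0(D)$, and each $v\in C_c^\infty(D)$ is eventually a competitor. Hence $u_j$ converges weakly to $u=u_{f,D}$. Since $\int|\nabla u_j|^p=\int f_ju_j\to\int|\nabla u|^p$, the convergence is strong. We can therefore pass to the limit in the identity of Lemma \ref{lem-flux}.
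\end{proof}

\subsection{The $p$-harmonic measure}
Fix a closed ball $B_0\subset\Omega$ and set
\[
G=u_{\chi_{B_0},\Omega},\qquad\omega_p=\mu_{\chi_{B_0},\Omega}.
\]
Then $\omega_p$ is a $p$-harmonic measure in the sense of \cite{BL,Le,LNV}. For $p=2$ it is a multiple of harmonic measure with pole at the center of $B_0$.

\begin{prop}\label{prop-equiv}
If $0\le f\in L^{p'}(\Omega)$ and $f\not\equiv0$, then $\mu_{f,\Omega}$ and $\omega_p$ have the same null sets.
\end{prop}

\begin{proof}
Assume first that $f$ is bounded and vanishes outside a compact set $K$ with $B_0\subset K\subset\Omega$. The functions $u=u_{f,\Omega}$ and $G$ are continuous and positive in $\Omega$, so $C^{-1}G\le u\le CG$ on $K$ for some $C$. Testing the equations with $(u-CG)^+$ and $(G-Cu)^+$ extends these inequalities to $\Omega$. Lemma \ref{lem-comp} with $U=\R^n\setminus K$ then gives $C^{1-p}\omega_p\le\mu_{f,\Omega}\le C^{p-1}\omega_p$.

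In general, take functions $f_k\uparrow f$ of this type. By Lemma \ref{lem-comp} the measure $\mu_{f,\Omega}-\mu_{f_k,\Omega}$ is nonnegative, so $\omega_p\ll\mu_{f,\Omega}$. Its mass $\int(f-f_k)\,dx$ tends to zero, so $\mu_{f,\Omega}\ll\omega_p$.
\end{proof}

\section{\bf Optimization of $\ell_1(\mu,\Omega)$ with respect to $\mu$: arbitrary domains}\label{sec-meas}

The maximizer will be described by a pair $\xi>0$, $0\le w\in W_0^{1,p}(\Omega)$ satisfying
\begin{equation}\label{aux}
-\Delta_pw=\xi(1+w)^{p-1}\quad\text{in }\Omega,\qquad\xi\int_\Omega(1+w)^{p-1}\,dx=m .
\end{equation}
This is the auxiliary problem of \cite{DGK}, with $w=\xi^{1/(p-1)}u_\xi$ in the notation of that paper. Moser's iteration shows that $w$ is bounded, as it does for Dirichlet eigenfunctions.

\begin{theo}\label{thm-main}
Let $\Omega$ be any bounded domain, $1<p<\infty$ and $m>0$. Then \eqref{aux} has a solution. For any solution, the measure $\mu_m=\mu_{f,\Omega}$ with $f=\xi(1+w)^{p-1}$ belongs to $\mathcal M(m)$ and
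\[
\Lambda^*(m,\Omega)=\ell_1(\mu_m,\Omega)=\xi .
\]
It is the only maximizer in $\mathcal M(m)$, and it has the same null sets as $\omega_p$.
\end{theo}

\begin{proof}
{\bf Claim 1.} Problem \eqref{aux} has a solution. For $(c,v)\in\R\times W^{1,p}_0(\Omega)$ let
\begin{equation}\label{R}
R(c,v)=\frac{\int_\Omega|\nabla v|^p\,dx+m|c|^p}{\int_\Omega|c+v|^p\,dx}.
\end{equation}
Since $W_0^{1,p}(\Omega)$ is compactly embedded in $L^p(\Omega)$, $R$ has a positive minimum $\xi$. It is attained at a pair with $c\ge0$ and $v\ge0$. The Euler--Lagrange equations are $-\Delta_pv=\xi(c+v)^{p-1}$ and $mc^{p-1}=\xi\int_\Omega(c+v)^{p-1}dx$. The second forces $c>0$, and $w=v/c$ solves \eqref{aux}.

\smallskip

Now let $(\xi,w)$ be any solution, and let $T$ be the functional associated with $f$. Lemma \ref{lem-flux} gives $\mu_m\in\mathcal M(m)$, and Proposition \ref{prop-equiv} gives the assertion on null sets.

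\smallskip

{\bf Claim 2.} $\ell_1(\mu_m,\Omega)\ge\xi$. It suffices to consider $0\le u\in\X(\Omega)$. Put $\varphi=u^p(1+w)^{1-p}$. Then $u^p-\varphi\in W_0^{1,p}(\Omega)$, being the product of a bounded function in $W^{1,p}(\Omega)$ and a bounded function in $W_0^{1,p}(\Omega)$. Picone's inequality \cite{AH} states that $\A(\nabla w)\cdot\nabla\varphi\le|\nabla u|^p$. Therefore
\[
\int u^p\,d\mu_m=T(u^p)=T(\varphi)\ge\xi\int_\Omega u^p\,dx-\int_\Omega|\nabla u|^p\,dx .
\]

{\bf Claim 3.} If $\mu\in\mathcal M(m)$, then $\ell_1(\mu,\Omega)\le\xi$, with equality only if $\mu=\mu_m$. Let $\varphi\in C^\infty(\R^n)$ and $t\in\R$, and let $w_k\in C_c^\infty(\Omega)$ converge to $w$. Using $1+w_k+t\varphi$ as a trial function and letting $k\to\infty$, we obtain
\begin{equation}\label{trial}
\ell_1(\mu,\Omega)\int_\Omega|1+w+t\varphi|^p\,dx\le\int_\Omega|\nabla(w+t\varphi)|^p\,dx+\int|1+t\varphi|^p\,d\mu .
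\end{equation}
By \eqref{aux}, $\int|\nabla w|^p+m=\xi\int(1+w)^p$. So the choice $t=0$ gives $\ell_1(\mu,\Omega)\le\xi$. If equality holds, the two sides of \eqref{trial} agree at $t=0$, and hence so do their derivatives. This says that $\int\varphi\,d\mu=T(\varphi)$ for all $\varphi$, that is, $\mu=\mu_m$.
\end{proof}

Next we show that passing to measures does not increase the supremum, provided that
\begin{equation}\label{dens}
\HH^{n-1}(\de\Omega)<\infty\qquad\text{and}\qquad\limsup_{r\to0}\frac{|B(z,r)\setminus\Omega|}{r^n}>0\quad\text{for all }z\in\de\Omega .
\end{equation}

\begin{prop}\label{prop-gap}
If \eqref{dens} holds, then $\Lambda(m,\Omega)=\Lambda^*(m,\Omega)$.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda(m,\Omega)$. For large $k$ the set $\Sigma^k=\{\sigma\in\Sigma_m:\sigma\le k\}$ is nonempty, convex and weakly-$*$ compact, and $\Q[\cdot,u]$ is affine and continuous on it. Let $\mathcal U=\{u\in\X(\Omega):u\ge0,\ \|u\|_p=1\}$. If $u_0,u_1\in\mathcal U$, the curve $((1-t)u_0^p+tu_1^p)^{1/p}$ lies in $\mathcal U$, and each $\Q[\sigma,\cdot]$ is convex along it \cite{DS}. Ky Fan's minimax theorem \cite{Fan} thus gives
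\[
\inf_{\mathcal U}\max_{\Sigma^k}\Q=\max_{\Sigma^k}\inf_{\mathcal U}\Q\le\Lambda .
\]
So there are $u_k\in\mathcal U$ and $c_k\ge0$ with
\[
\int_\Omega|\nabla u_k|^p\,dx+mc_k^p\le\Lambda+\frac1k,\qquad mc_k^p=\max_{\sigma\in\Sigma^k}\int_{\de\Omega}\sigma u_k^p\,d\HH^{n-1}.
\]
The set $E_k=\de\Omega\cap\{u_k>c_k\}$ has measure less than $m/k$, for otherwise a multiple of $\chi_{E_k}$ would belong to $\Sigma^k$ and exceed the maximum. Hence $k\chi_{E_k}\le\sigma$ for some $\sigma\in\Sigma^k$, and $k\int_{E_k}u_k^p\le\Lambda+1$. It follows that $v_k=(u_k-c_k)^+$ tends to zero in $L^p(\de\Omega)$.

Integration along the lines parallel to the $i$-th axis shows that
\[
\Big|\int_\Omega\de_i\psi\,dx\Big|\le2\int_{\de\Omega}|\psi|\,d\HH^{n-1}\qquad\text{for }\psi\in W^{1,1}(\Omega)\cap C(\overline\Omega).
\]
We apply this to the products of $v_k$ and $v_k^p$ with smooth functions, and extend $v_k$ by zero outside $\Omega$. We find that $v_k^p$ is bounded in $BV(\R^n)$ and that $Dv_k-\chi_\Omega\nabla v_k\to0$ as distributions. Along a subsequence, therefore, $c_k\to c$ and $v_k\to v$ in $L^p(\R^n)$, where $v\in W^{1,p}(\R^n)$ and $\int|\nabla v|^p+mc^p\le\Lambda$.

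Since $v=0$ a.e.\ outside $\Omega$, \eqref{dens} implies that $v$ vanishes at each of its Lebesgue points outside $\Omega$. Thus its quasicontinuous representative vanishes quasi-everywhere there, and $v\in W_0^{1,p}(\Omega)$ by \cite[Theorem 4.5]{HKM}. Finally, $u_k\le c_k+v_k$ gives $\|c+v\|_{L^p(\Omega)}\ge1$. With $R$ as in \eqref{R} we conclude that $\Lambda^*(m,\Omega)=\min R\le R(c,v)\le\Lambda$.
\end{proof}

Theorem \ref{thm-main}, Proposition \ref{prop-gap} and the Radon--Nikodym theorem give the following criterion.

\begin{cor}\label{cor-crit}
If $\de\Omega$ has $\sigma$-finite $\HH^{n-1}$ measure and $\omega_p\ll\HH^{n-1}$, then for every $m>0$ the supremum $\Lambda(m,\Omega)$ is attained by exactly one function $\sigma_m$, the density of $\mu_m$. Conversely, if \eqref{dens} holds and $\Lambda(m,\Omega)$ is attained for some $m>0$, then $\omega_p\ll\HH^{n-1}$.
\end{cor}

\begin{rem}
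By \cite[Proposition 3.4]{LN}, $\omega_p\ll\HH^{n-1}$ on every bounded NTA domain with Ahlfors regular boundary. So $\sigma_m$ exists on such domains for all $p>1$.
\end{rem}

\section{\bf Optimization of $\ell_1(\sigma,\Omega)$ with respect to $\sigma$: existence}\label{sec-ex}

\subsection{The case of Lipschitz domains}
Here a domain variation in the spirit of Savar\'e \cite{Sa} gives a direct proof, together with higher integrability.

\begin{theo}\label{thm-lip}
Let $\Omega$ be a bounded Lipschitz domain, $1<p<\infty$ and $m>0$. Then $\Lambda(m,\Omega)$ is attained by a unique $\sigma_m$, and $\sigma_m\in L^{p'}(\de\Omega)$.
\end{theo}

\begin{proof}
Gluing the outward vertical directions of the boundary charts with a partition of unity, and multiplying by a large constant, we obtain $V\in C_c^\infty(\R^n;\R^n)$ such that, for small $s>0$, $x+sV(x)\notin\Omega$ whenever $d(x)<s$. The function $w_s(x)=w(x+sV(x))$ belongs to $W_0^{1,p}(\Omega)$ and vanishes on $L_s=\{0<d<s\}$. Moreover, $\|w_s-w\|_p\le Cs$ and $\int|\nabla w_s|^p\le\int|\nabla w|^p+Cs$. Testing \eqref{aux} with $w_s-w$, we get
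\[
\int_\Omega\Big(|\nabla w_s|^p-|\nabla w|^p-p\,\A(\nabla w)\cdot\nabla(w_s-w)\Big)dx\le Cs .
\]
The integrand is nonnegative by convexity and equals $(p-1)|\nabla w|^p$ on $L_s$. Thus $\int_{L_s}|\nabla w|^p\le Cs$. For $\varphi\in C^\infty(\R^n)$ we have $\int\varphi\,d\mu_m=T\big(\varphi(1-d/s)^+\big)$. Hence, as $s\to0$,
\[
\Big|\int\varphi\,d\mu_m\Big|\le o(1)+\frac1s\int_{L_s}|\varphi||\nabla w|^{p-1}dx\le o(1)+C\Big(\frac1s\int_{L_s}|\varphi|^p\,dx\Big)^{1/p}.
\]
Since $\de\Omega$ is Lipschitz, it follows that $|\int\varphi\,d\mu_m|\le C\|\varphi\|_{L^p(\de\Omega)}$. So $\mu_m$ has a density in $L^{p'}(\de\Omega)$, and Theorem \ref{thm-main} completes the proof.
\end{proof}

\subsection{The case $n=2$, $p<2$}
By a \emph{hole} of a planar set we mean a bounded component of its complement. The next estimate does not involve the regularity or the length of the boundary. It comes from the Gauss--Bonnet formula on level lines, a device familiar from planar capacity problems, see for instance \cite{Al}.

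\begin{lemma}\label{lem-GB}
Let $1<p<2$, and let $D\subset\R^2$ be a bounded open set with smooth boundary and at most $k$ holes. Let $f\in C^\infty(\overline D)$ be positive and $u=u_{f,D}$. Then
\[
\int_{\de D}|\nabla u|\,d\HH^1\le C,
\]
where $C$ depends only on $p$, $k$ and upper bounds for $\diam D$ and $\|f\|_\infty$.
\end{lemma}

\begin{proof}
Let $v=v_\eps$ solve $-\dv\big((\eps^2+|\nabla v|^2)^{(p-2)/2}\nabla v\big)=f$ in $D$, with $v=0$ on $\de D$. By \cite[Theorem 1]{Li} and Schauder theory, $v_\eps\in C^\infty(\overline D)$ and $v_\eps\to u$ in $C^1(\overline D)$ as $\eps\to0$. By the Hopf lemma \cite{Va}, $\nabla u\neq0$ on $\de D$, and the same holds for $v$ if $\eps$ is small. Since $f>0$, $v$ has no local minimum in $D$. Put
\[
g=|\nabla v|,\qquad\nu=\frac{\nabla v}{g},\qquad A(s)=(\eps^2+s^2)^{\frac{p-2}2}s,\qquad h(s)=\int_1^s\frac{tA'(t)}{A(t)^2}\,dt .
\]
Where $g>0$, the equation reads $A'(g)\,\nu\cdot\nabla g+A(g)\dv\nu=-f$. For small $\tau>0$ consider the Lipschitz field $F=h(\max\{g,\tau\})A(g)\nu$. Almost everywhere on $\{g\le\tau\}$ we have $-\dv F=fh(\tau)\le0$, while on $\{g>\tau\}$
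\[
-\dv F=fh(g)-\frac{g}{A(g)}A'(g)\,\nu\cdot\nabla g=f\Big(h(g)+\frac g{A(g)}\Big)+g\dv\nu .
\]
Note that $g\dv\nu$ is bounded and that $\nu$ is the inner normal on $\de D$. Integrating and letting $\tau\to0$, we obtain
\begin{equation}\label{GB1}
\int_{\de D}h(g)A(g)\,d\HH^1\le\int_Df\Big(h(g)^++(\eps^2+g^2)^{\frac{2-p}2}\Big)dx+\int_{\{g>0\}}g\dv\nu\,dx .
\end{equation}

Let $t>0$ be a regular value of $v$. By the Gauss--Bonnet formula, $\frac1{2\pi}\int_{\{v=t\}}\dv\nu\,d\HH^1$ equals the number of holes of $\{v>t\}$ minus the number of its components. No hole of $\{v>t\}$ lies in $D$, since $v$ would have a local minimum in it. Hence each of them contains a hole of $D$, and there are at most $k$. By Sard's theorem and the coarea formula, the last term of \eqref{GB1} is at most $2\pi k\max v$.

As $\eps\to0$, $A(s)\to s^{p-1}$ and $h(s)\to\frac{p-1}{2-p}(s^{2-p}-1)$, locally uniformly for $s>0$. Therefore
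\[
(p-1)\int_{\de D}\big(|\nabla u|-|\nabla u|^{p-1}\big)d\HH^1\le\int_Df|\nabla u|^{2-p}\,dx+2\pi k(2-p)\max u .
\]
Here $\int_{\de D}|\nabla u|^{p-1}=\int_Df$, $|\nabla u|^{2-p}\le1+|\nabla u|^p$ and $\int_D|\nabla u|^p=\int_Dfu$. Finally, $\max u$ is bounded by comparison with the radial solution of $-\Delta_pU=\|f\|_\infty$ in a disc containing $D$.
\end{proof}

To pass to rough boundaries we cut out discs covering a given set, as is done for instance in \cite{ALV}.

\begin{theo}\label{thm-plane}
Let $1<p<2$ and let $\Omega\subset\R^2$ be a bounded domain with $k<\infty$ holes. Let $0\le f\in L^\infty(\Omega)$ and $\mu=\mu_{f,\Omega}$. There is $C=C(p,k,\diam\Omega,\|f\|_\infty)$ such that
\begin{equation}\label{plane}
\int_E\varphi\,d\mu\le C\Big(\int_E\varphi^{\frac1{2-p}}\,d\HH^1\Big)^{2-p}
\end{equation}
for all compact $E\subset\de\Omega$ of finite length and all $0\le\varphi\in C(\R^2)$. In particular, $\omega_p(E)\le C\,\HH^1(E)^{2-p}$ for all Borel sets $E$. If $\de\Omega$ has $\sigma$-finite length, then for every $m>0$ the supremum $\Lambda(m,\Omega)$ is attained by a unique $\sigma_m$, and $\sigma_m\in L^{1/(p-1)}(\de\Omega)$.
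\end{theo}

\begin{proof}
Exhaust $\Omega$ by smooth open sets $\Omega_j\Subset\Omega$, and fill in those holes of $\Omega_j$ which lie in $\Omega$. Each remaining hole contains a hole of $\Omega$, so $\Omega_j$ has at most $k$ holes. Choose smooth functions $0<f_j\le\|f\|_\infty+1$ with $f_j\to f$ in $L^{p'}(\Omega)$. By Lemma \ref{lem-stab}, $\mu_j=\mu_{f_j,\Omega_j}$ converges weakly to $\mu$.

Let $\psi=\varphi^{1/(2-p)}$ and $\eps>0$. Split $E$ into finitely many Borel pieces on which $\psi$ is nearly constant, and cover each piece using the definition of $\HH^1$. By compactness we obtain finitely many open discs $B(x_i,r_i)$, with distinct centers $x_i\in E$ and radii $r_i<\eps$, whose union $U$ contains $E$ and which satisfy
\[
\sum_ir_i\sup_{B(x_i,2r_i)}\psi\le2\int_E\psi\,d\HH^1+\eps .
\]
Since $U$ is open, there is $j=j(\eps)>1/\eps$ such that
\begin{equation}\label{pl1}
\int_E\varphi\,d\mu\le\int_U\varphi\,d\mu_j+\eps .
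\end{equation}

Enlarge the radii slightly, so that the circles and $\de\Omega_j$ meet transversally and without triple points. Remove the closed discs from $\Omega_j$. Every disc meets the complement of $\Omega_j$, so the number of holes does not increase. Rounding off the finitely many corners from the inside, we obtain a smooth open set $D_\eps$ with at most $k$ holes such that
\[
\Omega_j\cap\{d>3\eps\}\subset D_\eps\subset\Omega_j\setminus U .
\]
The set $\Gamma=\de D_\eps\setminus\de\Omega_j$ consists of arcs of the circles and of finitely many arcs which may be taken arbitrarily short. Thus $\int_\Gamma\psi\,d\HH^1\le C(\int_E\psi\,d\HH^1+\eps)$.

Let $u'=u_{f_j,D_\eps}$ and $\mu'=\mu_{f_j,D_\eps}$. H\"older's inequality and Lemma \ref{lem-GB} give
\begin{equation}\label{pl2}
\int_\Gamma\varphi\,d\mu'\le\Big(\int_{\de D_\eps}|\nabla u'|\,d\HH^1\Big)^{p-1}\Big(\int_\Gamma\psi\,d\HH^1\Big)^{2-p}\le C\Big(\int_E\psi\,d\HH^1+\eps\Big)^{2-p}.
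\end{equation}
By Lemma \ref{lem-comp}, $\mu'\le\mu_j$ on $\de\Omega_j$. Since $\mu'(U)=0$, it follows that
\begin{equation}\label{pl3}
\int_U\varphi\,d\mu_j\le\int\varphi\,d\mu_j-\int_{\de\Omega_j}\varphi\,d\mu'=\int\varphi\,d\mu_j-\int\varphi\,d\mu'+\int_\Gamma\varphi\,d\mu' .
\end{equation}
As $\eps\to0$, both $\mu_{j}$ and $\mu'$ converge weakly to $\mu$, by Lemma \ref{lem-stab}. Hence \eqref{pl1}--\eqref{pl3} imply \eqref{plane}.

The bound for $\omega_p$ follows from \eqref{plane} with $\varphi=1$ and inner regularity. If $\de\Omega$ has $\sigma$-finite length, Corollary \ref{cor-crit} provides $\sigma_m$. Since $w$ is bounded, \eqref{plane} applies to $\mu_m$. By duality, $\|\sigma_m\|_{L^{1/(p-1)}(E)}\le C$ for every compact $E$ of finite length, and hence also for $E=\de\Omega$.
\end{proof}

\begin{rem}
The exponent $2-p$ cannot be increased if $C$ is to depend only on the stated quantities. Indeed, let $\Omega=\{r<|x|<1\}$ with $r<1/4$, and let $f=1$. Comparison with $c\big(1-(r/|x|)^{(2-p)/(p-1)}\big)$ in $\{r<|x|<1/2\}$ shows that the inner circle has $\mu$-measure at least $c'r^{2-p}$.
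\end{rem}

\subsection{The case of flat domains, $p<2$}
We call $\Omega$ \emph{$\delta$-flat} (in the sense of Reifenberg) if there is $r_0>0$ such that for all $z\in\de\Omega$ and $0<r<r_0$ some unit vector $e$ satisfies
\begin{equation}\label{flat}
B(z,r)\cap\{(x-z)\cdot e>\delta r\}\ \subset\ B(z,r)\cap\Omega\ \subset\ \{(x-z)\cdot e>-\delta r\}.
\end{equation}
If $\delta\le\delta_0(n)$, such a domain is NTA \cite[Theorem 3.1]{KT}. Then $G$ is continuous in $\R^n$ and satisfies the boundary H\"older and Carleson estimates, see \cite{BL,LLN,LNV}. Combined with Harnack's inequality, they say that
\begin{align}
|G(x)-G(y)|&\le C\Big(\frac{|x-y|}r\Big)^\alpha\sup_{B(z,2r)}G&&\text{if }x,y\in B(z,r),\label{holder}\\
\sup_{B(z,r)}G&\le C_\kappa\,G(x)&&\text{if }x\in B(z,r),\ d(x)\ge\kappa r,\label{carleson}
\end{align}
for $z\in\de\Omega$ and $r$ below a threshold depending on $\Omega$ and $B_0$. The constants $\alpha>0$ and $C$ depend only on $n$ and $p$, and $C_\kappa$ also depends on $\kappa>0$.

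We first record that $G$ is almost affine at the scale of the distance to the boundary.

\begin{lemma}\label{lem-affine}
For every $\eta>0$ there is $\delta=\delta(n,p,\eta)>0$ with the following property. If $\Omega$ is $\delta$-flat, there is $d_0>0$ such that, whenever $0<d(x)<d_0$, $z\in\de\Omega$ is a point nearest to $x$ and $e=(x-z)/d(x)$, the function
\[
y\mapsto\frac{G(x+d(x)y)}{G(x)}-1-y\cdot e
\]
has $C^3$ norm at most $\eta$ on $\{|y|\le1/2\}$.
\end{lemma}

\begin{proof}
Otherwise there are $j^{-2}$-flat domains $\Omega_j$ and points $x_j$ at which the conclusion fails, with $j\,d(x_j)$ below the thresholds in \eqref{flat}--\eqref{carleson} and below the distance from $B_0$ to $\de\Omega_j$. After a rotation, $e$ does not depend on $j$. By \eqref{holder} and \eqref{carleson}, a subsequence of $v_j(y)=G_j(x_j+d(x_j)y)/G_j(x_j)$ converges locally uniformly in $\R^n$ to a function $v\ge0$ with $v(0)=1$.

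The rescaled domains contain $B(0,1)$ and have $-e$ on their boundary. By \eqref{flat} at the scale $j\,d(x_j)$, they converge to the half-space $\{y\cdot e>-1\}$. So $v$ is $p$-harmonic in this half-space and vanishes outside it. A nonnegative $p$-harmonic function in a half-space which vanishes continuously on the boundary is affine \cite{KSZ}. Hence $v=(1+y\cdot e)^+$. By the interior $C^{1,\alpha}$ estimates, $v_j\to v$ in $C^1_{\rm loc}(B(0,1))$. As $\nabla v\ne0$ there, Schauder estimates give convergence in $C^3_{\rm loc}(B(0,1))$, a contradiction.
\end{proof}

The next lemma is the main step, and it replaces the Gauss--Bonnet formula. For $n\ge3$ the scalar curvature of the level sets produces a term with no sign. We show that this term is a divergence, up to cubic errors. The role of the sign of $p-2$ agrees with the second variation computed in \cite{LNV} for small perturbations of a half-space.

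\begin{lemma}\label{lem-field}
Let $1<p<2$ and $p-1<q<1$. There are $\beta_0,C>0$, depending only on $n,p,q$, with the following property. Let $u$ be a positive $p$-harmonic function without critical points in an open set, and suppose that
\[
\beta:=\Big(\frac{u^2|D^2u|^2}{|\nabla u|^4}+\frac{u^4|D^3u|^2}{|\nabla u|^6}\Big)^{1/2}\le\beta_0 .
\]
Then there is a smooth vector field $Y$ on this set such that
\[
\dv Y\ge0,\qquad\Big|\frac{Y}{|\nabla u|^q}-\frac{\nabla u}{|\nabla u|}\Big|\le C\beta .
\]
\end{lemma}

\begin{proof}
We assume $\beta\le1$, sum over repeated indices, and denote derivatives of $u$ by subscripts. Put
\[
g=|\nabla u|,\quad\nu=\frac{\nabla u}g,\quad\rho=\frac ug,\quad M=\frac{D^2u}g,\quad M^k=\frac{D^2u_k}g,
\]
\[
P=I-\nu\otimes\nu,\qquad S=P+(p-1)\,\nu\otimes\nu,\qquad\gamma=M\nu\cdot\nu .
\]
Thus $\beta^2=\rho^2|M|^2+\rho^4\sum_k|M^k|^2$, $\nabla g=gM\nu$ and $\de_j\nu_i=(PM)_{ij}$. The equation reads $S_{kl}u_{kl}=0$, that is,
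\begin{equation}\label{eq}
\dv\nu=\tr(PM)=-(p-1)\gamma .
\end{equation}
On symmetric matrices we use the bilinear forms
\[
J(H,K)=\tr(HK),\qquad N(H,K)=(P_{ia}P_{jb}-P_{ij}P_{ab})H_{ij}K_{ab}.
\]
By \eqref{eq}, $N(M,M)=|PMP|^2-(p-1)^2\gamma^2$.

\smallskip

{\bf Claim 1.} The field $X=\frac{p-1}{q-p+1}\,g^q\nu-g^q\rho\,SM\nu$ satisfies
\begin{equation}\label{X}
\dv X=g^q\rho\,\big[(1-q)\,SM\nu\cdot M\nu-N(M,M)\big].
\end{equation}
Indeed, \eqref{eq} gives $SM\nu=(\nu\cdot\nabla)\nu-(\dv\nu)\nu$. Hence
\[
\dv(SM\nu)=\de_i\nu_j\,\de_j\nu_i-(\dv\nu)^2=N(M,M).
\]
Since $g^q\rho=ug^{q-1}$, it follows that
\[
\dv(g^q\rho\,SM\nu)=g^q\big[(p-1)\gamma+(q-1)\rho\,SM\nu\cdot M\nu+\rho N(M,M)\big].
\]
Together with $\dv(g^q\nu)=(q-p+1)g^q\gamma$, this proves \eqref{X}.

\smallskip

{\bf Claim 2.} Write $F_1\simeq F_2$ if $|F_1-F_2|\le Cg^q\rho^{-1}\beta^3$. For $\Phi=J$ or $\Phi=N$ define the fields
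\begin{align*}
(W_\Phi)_k&=g^q\big[2\rho^3S_{kl}\,\Phi(M,M^l)-3(p-1)\rho^2\,\Phi(M,M)\,\nu_k\big],\\
V_i&=g^q\rho^3S_{kl}\,(P_{ia}P_{jb}-P_{ij}P_{ab})\,M_{jk}M^l_{ab}.
\end{align*}
Then
\begin{align}
\dv W_\Phi&\simeq g^q\big[2\rho^3S_{kl}\,\Phi(M^k,M^l)-6(p-1)\rho\,\Phi(M,M)\big],\label{W}\\
\dv V&\simeq g^q\rho^3S_{kl}\,N(M^k,M^l).\label{V}
\end{align}
Each term in these fields is the product of a power of $u$, a smooth homogeneous function of $\nabla u$, and two derivatives of $u$ of order two or three. It is bounded by $Cg^q\beta^2$. When the function of $\nabla u$ is differentiated, this bound is multiplied by $C|M|\le C\beta/\rho$, so the result is $\simeq0$. We may therefore differentiate as if $g$, $\nu$, $P$, $S$ and $\Phi$ were constant, with $\nabla\rho=\nu$ and $\de_kM=M^k$. Using $S\nu=(p-1)\nu$, we find
\begin{align*}
\dv W_\Phi\simeq g^q\big[&6(p-1)\rho^2\nu_l\,\Phi(M,M^l)+2\rho^3S_{kl}\,\Phi(M^k,M^l)+2\rho^3\,\Phi(M,g^{-1}S_{kl}D^2u_{kl})\\
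&-6(p-1)\rho\,\Phi(M,M)-6(p-1)\rho^2\nu_k\,\Phi(M,M^k)\big].
\end{align*}
The first and last terms cancel. Differentiating $S_{kl}u_{kl}=0$ twice gives
\[
|g^{-1}S_{kl}D^2u_{kl}|\le C\Big(|M|\sum_k|M^k|+|M|^3\Big)\le C\rho^{-3}\beta^2 ,
\]
so the third term is $\simeq0$. This proves \eqref{W}.

In $\de_iV_i$, the derivative of $\rho^3$ contributes nothing, because $P\nu=0$. The derivative of $M^l_{ab}$ contributes nothing either, because $(P_{ia}P_{jb}-P_{ij}P_{ab})u_{iabl}=0$, as one sees by exchanging $i$ and $b$. The derivative of $M_{jk}$ is $M^k_{ij}$, and it gives \eqref{V}.

\smallskip

{\bf Claim 3.} Let $c=(1-q)(p-1)(2-p)>0$. If $\beta_0$ is small, the field
\[
Y_0=X+\frac{2-q}{6(p-1)}\,(2V-W_N)+\frac c{8(p-1)}\,W_J
\]
has nonnegative divergence. By \eqref{W} and \eqref{V}, $\dv(2V-W_N)\simeq6(p-1)g^q\rho\,N(M,M)$. In view of \eqref{X}, the divergence of the first two terms of $Y_0$ is $\simeq(1-q)g^q\rho\,[SM\nu\cdot M\nu+N(M,M)]$. Now $|M|^2=\gamma^2+2|PM\nu|^2+|PMP|^2$ and $(p-1)(2-p)\le1/4$, so
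\[
SM\nu\cdot M\nu+N(M,M)=(p-1)(2-p)\gamma^2+|PM\nu|^2+|PMP|^2\ge(p-1)(2-p)|M|^2 .
\]
For the third term we use \eqref{W} and $S\ge(p-1)I$. Altogether,
\[
\dv Y_0\ge g^q\Big[c\rho|M|^2+\frac c4\rho^3\sum_k|M^k|^2-\frac{3c}4\rho|M|^2-C\frac{\beta^3}\rho\Big]=\frac{g^q\beta^2}\rho\Big(\frac c4-C\beta\Big),
\]
which proves the claim. The field $Y=\frac{q-p+1}{p-1}\,Y_0$ has both required properties.
\end{proof}

\begin{theo}\label{thm-flat}
Let $n\ge2$, $1<p<2$ and $0<\theta<2-p$. There is $\delta=\delta(n,p,\theta)>0$ such that in every bounded $\delta$-flat domain $\Omega$
\begin{equation}\label{ac}
\omega_p(E)\le C\,\HH^{n-1}(E)^\theta\qquad\text{for all Borel sets }E\subset\de\Omega,
\end{equation}
with $C$ independent of $E$. If moreover $\de\Omega$ has $\sigma$-finite $\HH^{n-1}$ measure, then for every $m>0$ the supremum $\Lambda(m,\Omega)$ is attained by a unique $\sigma_m$.
\end{theo}

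\begin{proof}
Let $q=(p-1)/(1-\theta)$, so that $p-1<q<1$, and let $g=|\nabla G|$. Apply Lemma \ref{lem-affine} with a small $\eta$, taking also $\delta<1/32$ and $d_0<\dist(B_0,\de\Omega)$. In $\{0<d<d_0\}$ we then have $G/(2d)\le g\le2G/d$, and $|\nabla G/g-\nabla d|\le C\eta$ almost everywhere. The quantity $\beta$ associated with $G$ is at most $C\eta$. If $\eta=\eta(n,p,q)$ is small enough, Lemma \ref{lem-field} gives a field $Y$ with
\begin{equation}\label{Y}
\dv Y\ge0,\qquad|g^{-q}Y-\nabla d|\le\tfrac14\qquad\text{a.e.\ in }\{0<d<d_0\}.
\end{equation}
Fix $r_*>0$ such that $12r_*$ is less than $d_0$ and the thresholds in \eqref{flat} and \eqref{carleson}.

\smallskip

{\bf Claim.} Let $B(z_i,2r_i)$ be finitely many disjoint balls with $z_i\in\de\Omega$ and $r_i\le r_*$, and let $K_i=\sup_{B(z_i,12r_i)}G$. Then
\begin{equation}\label{pack}
\sum_ir_i^{n-1}(K_i/r_i)^q\le C,
\end{equation}
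with $C$ independent of the family of balls.

The function $h(x)=\min\big\{r_*,\min_i\max\{r_i,|x-z_i|\}\big\}$ is $1$-Lipschitz, is bounded away from zero, and equals $r_i$ on $B(z_i,r_i)$. Put
\[
\zeta=\min\{1,(8d/h-1)^+\},\qquad\psi=\min\{1,(2-d/r_*)^+\},\qquad L=\{h/8<d<h/4\}.
\]
The product $\zeta\psi$ is Lipschitz, has compact support in $\{0<d<d_0\}$, and has gradient $\nabla\zeta+\nabla\psi$. Almost everywhere, $\nabla\zeta=0$ outside $L$, while in $L$ we get from \eqref{Y}
\[
Y\cdot\nabla\zeta=\frac8h\,Y\cdot\Big(\nabla d-\frac dh\nabla h\Big)\ge\frac{8g^q}h\Big(\frac34-\frac14\cdot\frac54\Big)\ge\frac{g^q}h .
\]
Since $\int Y\cdot\nabla(\zeta\psi)\,dx\le0$, we conclude that
\[
\int_L\frac{g^q}h\,dx\le\int_{\{r_*\le d\le2r_*\}}|Y||\nabla\psi|\,dx .
\]
The right-hand side is finite and does not depend on the balls. Let $e_i$ be given by \eqref{flat} for $B(z_i,r_i)$. The ball with center $z_i+\frac3{16}r_ie_i$ and radius $r_i/32$ lies in $L\cap B(z_i,r_i)$. On it we have $h=r_i$ and, by \eqref{carleson}, $g\ge G/(2d)\ge K_i/(Cr_i)$. This proves \eqref{pack}.

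\smallskip

The function $G$ is a nonnegative subsolution in $B(z_i,12r_i)$. Lemma \ref{lem-flux} with a cutoff function, followed by the H\"older and Caccioppoli inequalities, gives
\[
\omega_p(B(z_i,6r_i))\le\frac C{r_i}\int_{B(z_i,9r_i)}|\nabla G|^{p-1}dx\le Cr_i^{n-1}(K_i/r_i)^{p-1}.
\]
By H\"older's inequality and \eqref{pack},
\begin{equation}\label{sum}
\sum_i\omega_p(B(z_i,6r_i))\le C\Big(\sum_ir_i^{n-1}\Big)^\theta .
\end{equation}
Let $E\subset\de\Omega$ be compact and $\eps>0$. Cover $E$ by finitely many balls $B(z_i,2r_i)$ with $z_i\in E$, $r_i\le r_*$ and $\sum r_i^{n-1}\le C\HH^{n-1}(E)+\eps$. By Vitali's lemma there is a disjoint subfamily whose triples cover $E$. So \eqref{sum} yields \eqref{ac} for compact sets, and inner regularity yields it for Borel sets. The last assertion follows from Corollary \ref{cor-crit}.
\end{proof}

\section{\bf Optimization of $\ell_1(\sigma,\Omega)$ with respect to $\sigma$: nonexistence}\label{sec-non}

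In this section either $p>2$ and $n\ge2$, or $p=2$ and $n\ge3$. Flat domains of locally finite area whose $p$-harmonic measure has a singular part were constructed by Azzam, Mourgoglou and Tolsa \cite{AMT} for $p=2$, and by Akman \cite{Ak} for $p>2$. Their examples are unbounded, so we recall the two ingredients of the construction.

\begin{itemize}
\item[(A)] For every $\delta'>0$ there is a $\delta'$-flat domain $\Omega_\infty$ (a Wolff snowflake), equal to $\{x_n>0\}$ outside a bounded set, and a positive $p$-harmonic function $u_\infty$ in $\Omega_\infty$, vanishing continuously on the boundary, with the following property. For some compact $K\subset\de\Omega_\infty$ and some $\alpha,r_1>0$, the Riesz measure $\mu_\infty$ of $u_\infty$ satisfies $\mu_\infty(K)>0$ and
\begin{equation}\label{low}
\mu_\infty(B(x,r))\ge r^{n-1-\alpha}\qquad\text{for }x\in K,\ 0<r<r_1 .
\end{equation}
This comes from \cite{Wo,LVV} for $p=2$ and from \cite{BL,LNV} for $p>2$; see \cite{AMT} and \cite[Sections 3 and 4]{Ak}.
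\item[(B)] Let $\delta>0$ and let $\delta'$ be small enough. Suppose that $\Omega_1$ is $\delta'$-flat and that a measure on $\de\Omega_1$ satisfies \eqref{low} on a compact set $K\subset\de\Omega_1$ of small diameter. Then, by adding to $\Omega_1$ balls of bounded radii centered on $\de\Omega_1$, one obtains a $\delta$-flat domain whose boundary contains $K$ and has locally finite $\HH^{n-1}$ measure \cite[Lemma 2.2 and Theorem 3.1]{AMT}.
\end{itemize}

\begin{prop}\label{prop-non}
For $p$ and $n$ as above and every small $\delta>0$ there is a bounded $\delta$-flat domain $\Omega$ with $\HH^{n-1}(\de\Omega)<\infty$ such that $\Lambda(m,\Omega)$ is not attained for any $m>0$.
\end{prop}

\begin{proof}
Take $\Omega_\infty$ and $K$ from (A); we may assume that $K$ has small diameter. Let $B$ be a large ball centered at the origin such that $\frac12B$ contains $K$ and the set where $\Omega_\infty$ differs from the half-space. Cut $\Omega_\infty$ off smoothly outside $2B$ to obtain a bounded $\delta'$-flat domain $\Omega_1$. Let $\Omega\supset\Omega_1$ be given by (B). It is bounded and satisfies \eqref{dens}.

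On $\de B\cap\{x_n>0\}$ we have $u_\infty\le Cx_n$ by boundary regularity, and $G\ge x_n/C$ by the Hopf lemma. By comparison, $u_\infty\le C^2G$ in $B$. The proof of Lemma \ref{lem-comp} is local, and it gives $\mu_\infty\le C^{2(p-1)}\omega_p$ on $B\cap\de\Omega$. Hence $\omega_p(K)>0$, whereas $\HH^{n-1}(K)=0$ by \eqref{low}. The assertion follows from Corollary \ref{cor-crit}.
\end{proof}

\begin{rem}
Bounded flat planar domains are finitely connected, so both Theorem \ref{thm-plane} and Theorem \ref{thm-flat} fail for $p>2$. In the remaining case $n=p=2$, the theorem of F.~and M.~Riesz and Corollary \ref{cor-crit} give a maximizing function on every Jordan domain with rectifiable boundary.
\end{rem}

\begin{rem}
For $n\ge3$, \cite{Ak} also contains singular examples with $p$ slightly less than $2$. There the admissible interval of exponents depends on the snowflake, which is fixed first. This is consistent with Theorem \ref{thm-flat}, in which $\delta$ depends on $p$. We do not know whether \eqref{ac} holds with $\theta=2-p$ when $n\ge3$.
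\end{rem}

\end{document}
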